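\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{acknowledgement}[theorem]{Acknowledgement}
\newcommand{\Tr}{\mathop{\mathrm{Tr}}}

\begin{document}

\title{Time crystals: how fast can diamagnetic currents turn a charge density wave?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nozi\`eres found in a mean field model that diamagnetic currents leave a charge density wave (CDW) at rest. This note treats the exact problem of $N$ particles with arbitrary interactions and statistics. As a function of a twist applied to the phase of the CDW, the partition function is a positive mixture of those of rigid rotors. Hence no CDW turns faster on average than a free rotor, a bound which is optimal for every $N$ and every temperature. At $T>0$ it is exponentially small in the moment of inertia, where the usual variational argument gives an inverse power. Phase slips and persistent currents add explicit corrections. In Wilczek's model the drift of the soliton is exponentially small in $N$ at any $T>0$, even when the particles circulate at finite speed.
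\end{abstract}

Wilczek's proposal of time crystals \cite{Wilczek} started from a ring in a magnetic flux, on which a lump of density would be carried round for ever by the ground state current. Bruno objected, and then proved that forcing a density pattern to rotate with a moving potential raises the free energy \cite{Bruno}. Nozi\`eres \cite{Nozieres} exhibited the mechanism in a condensate whose density $n_0$ has a weak, prescribed modulation $n_1$. On a ring of radius $R$, rotation at angular velocity $\Omega$ costs
\begin{equation}
E_1=\tfrac12 NmR^2\Omega^2\,\overline{n_1^2}/n_0^2 , \label{E1}
\end{equation}
with no term linear in $\Omega$. Watanabe, Oshikawa and Koma \cite{WO} later showed, for local lattice Hamiltonians, that correlations of macroscopic observables become static when the volume goes to infinity at fixed time. None of this says that a finite ring stays at rest if one waits. In fact a slow rotation is found in models where the collective coordinate is a free rotor \cite{Li,Nakatsugawa,Syrwid}. For general interactions, and without a spectral gap \cite{BF}, the best tool I know is Bloch's variational argument \cite{Bohm,Vignale}, which limits the speed of a macroscopic CDW to order $1/N$. Here I determine the largest possible speed at every temperature.

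Take $N$ particles, bosons or fermions, with $\hbar=k_B=1$ and $\beta=1/T$. The masses are absorbed in the coordinates, so that on a thin ring $|\nabla f|^2=\sum_j|\partial f/\partial\theta_j|^2/mR^2$. The Hamiltonian is
\begin{equation}
H=\tfrac12\Pi^2+V,\qquad \Pi=-i\nabla-A . \label{H}
\end{equation}
The ring may be thick and the magnetic field may penetrate it. The potential $V$ is any function of all the positions. It may contain disorder, long range or many body forces, hard walls, and contact interactions on a thin ring. Both $A$ and $V$ may be Hermitian matrices acting on spin. We define $H$ by its closed quadratic form $h$ and make two technical assumptions: the negative part of $V$ is bounded, as a form, by a constant plus a fraction less than one of the kinetic energy, and $Z=\Tr e^{-\beta H}$ is finite for all $\beta>0$. The eigenstates $\psi_n$ have energies $E_n$ and weights $p_n=e^{-\beta E_n}/Z$. Brackets denote the Gibbs average.

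By a \textit{collective angle} I mean a smooth function $\Theta$ of the accessible configurations, defined modulo $2\pi$ and symmetric under exchange, such that
\begin{equation}
|\nabla\Theta|^2\le 1/I . \label{I}
\end{equation}
The constant $I$ plays the role of a moment of inertia. With $a=\nabla\Theta$, the angular velocity $i[H,\Theta]$ is the operator
\begin{equation}
J=\tfrac12(a\cdot\Pi+\Pi\cdot a). \label{J}
\end{equation}
In equilibrium the mean angle swept in a time $t$ is exactly $\langle J\rangle t$, however long $t$ may be.

The angle of interest is the phase of a CDW with $q$ maxima, defined by
\[
z=\frac1N\sum_je^{iq\theta_j}=re^{i\Theta}.
\]
The pattern sits at $\Theta/q$. We have $|\nabla r|^2+r^2|\nabla\Theta|^2=|\nabla z|^2\le q^2/NmR^2$, where $R$ is the inner radius if the ring is thick. Thus (\ref{I}) holds wherever the amplitude $r$ exceeds a given $r_0$, with
\begin{equation}
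I=NmR^2r_0^2/q^2 . \label{ICDW}
\end{equation}
More precisely $\partial\Theta/\partial\theta_j=q\cos(q\theta_j-\Theta)/Nr$. For a weak sinusoidal modulation the squared cosine averages to $1/2$ and $\overline{n_1^2}/n_0^2=2r^2$, so that $\dot\Theta^2/2|\nabla\Theta|^2$ is just the energy (\ref{E1}). For the moment we keep $r>r_0$ by a hard wall in configuration space, so that the CDW always has a phase. The wall will be removed below.

Let $a$ be any real vector field on configuration space, symmetric under exchange, with $|a|^2\le1/I$. We add a fictitious vector potential $\varphi a$ to the physical one:
\[
H(\varphi)=\tfrac12(\Pi-\varphi a)^2+V=H-\varphi J+\tfrac12\varphi^2|a|^2 .
\]
Since $J$ is linear in $\Pi$, it is form bounded by an arbitrarily small multiple of $H$ plus a constant. All the $H(\varphi)$ therefore have equivalent form norms and finite partition functions $Z(\varphi)$. Set $b=\beta/I$ and
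\begin{equation}
\Lambda(\varphi)=e^{b\varphi^2/2}\,\frac{Z(\varphi)}{Z}=\frac1Z\Tr e^{-\beta(H-\varphi J-\varphi^2W)},\quad
W=\tfrac12\left(I^{-1}-|a|^2\right)\ge0 . \label{Lambda}
\end{equation}
The central step is to show that $\Lambda$ is the two sided Laplace transform of a positive measure.

We use Stahl's theorem \cite{Stahl}, formerly the conjecture of Bessis, Moussa and Villani. For finite Hermitian matrices $X_0$ and $X_1$ there is a positive measure $\mu$ of compact support such that
\[
\Tr e^{X_0+\varphi X_1}=\int e^{\varphi y}\,d\mu(y)\qquad\text{for all real }\varphi .
\]
(It is usually stated for semidefinite $X_1$. Adding a multiple of the identity removes that restriction.) Our exponent has a quadratic term as well, but of a favourable sign. Given a third Hermitian matrix $C$ of the same size $n$, form the matrix of size $2n$
\[
X=\begin{pmatrix}X_0+\varphi X_1&u\varphi C\\ u\varphi C&-u^2\end{pmatrix}.
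\]
It is affine in $\varphi$, so Stahl's theorem applies to it. Its characteristic polynomial satisfies
\[
u^{-2n}\det(\zeta-X)=\left(1+\frac{\zeta}{u^2}\right)^n\det\left(\zeta-X_0-\varphi X_1-\frac{u^2\varphi^2C^2}{u^2+\zeta}\right).
\]
When $u\to\infty$, $n$ eigenvalues tend to those of $X_0+\varphi X_1+\varphi^2C^2$ and the others leave every bounded set. They go to $-\infty$, because $X\le\|X_0+\varphi X_1\|+\varphi^2\|C\|^2$. Hence $\Tr e^X\to\Tr e^{X_0+\varphi X_1+\varphi^2C^2}$. Now a finite pointwise limit, on the whole real axis, of Laplace transforms of positive measures is again such a transform. Indeed all exponential moments stay bounded, so a subsequence of the measures converges weakly together with these moments. The theorem thus extends to the quadratic exponent.

We take for $X_0$, $X_1$ and $C^2$ the matrices of $-\beta H$, $\beta J$ and $\beta W$ between the $n$ lowest eigenstates of $H$. The eigenstates span a form core, so the Rayleigh--Ritz levels decrease to the exact ones as $n\to\infty$, and the traces increase to the trace in (\ref{Lambda}). A second passage to the limit gives $\Lambda(\varphi)=\int e^{b\varphi s}d\mu(s)$ with $\mu\ge0$. Equivalently, with $d\nu=Ze^{bs^2/2}d\mu$,
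\begin{equation}
Z(\varphi)=\int_{-\infty}^{\infty}e^{-b(\varphi-s)^2/2}\,d\nu(s),\qquad\nu\ge0 . \label{Gauss}
\end{equation}
The measure $\nu$ is unique, since a Laplace transform determines its measure. We also record Peierls' inequality in the basis $\psi_n$. With $\Omega_n=\langle\psi_n|J|\psi_n\rangle$ it gives
\begin{equation}
\Lambda(\varphi)\ge\sum_np_ne^{\beta\varphi\Omega_n}\ge1+\beta\varphi\langle J\rangle . \label{Peierls}
\end{equation}
Equality holds at $\varphi=0$ and $\Lambda$ is smooth, so $\beta\langle J\rangle=\Lambda'(0)=Z'(0)/Z$.

Return now to $a=\nabla\Theta$. Then $H(\varphi+1)=e^{i\Theta}H(\varphi)e^{-i\Theta}$, and $Z(\varphi)$ has period one, as it would for a real flux \cite{BY}. By uniqueness $\nu$ has period one too. Folding the integral (\ref{Gauss}) we obtain
\begin{equation}
Z(\varphi)=\int_{[0,1)}\vartheta(\varphi-s)\,d\nu(s),\qquad
\vartheta(\varphi)=\sum_{n\in\mathbb Z}e^{-\beta(n-\varphi)^2/2I}. \label{mix}
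\end{equation}
Here $\vartheta$ is the partition function of a free rigid rotor in a flux $\varphi$. The interactions, the statistics and the physical magnetic field enter only through the positive weight $\nu$. In particular $Z'/Z$ is a weighted mean of values of $\vartheta'/\vartheta$. This is our main result: \textit{in thermal equilibrium, for any Hamiltonian} (\ref{H}), \textit{every collective angle obeys}
\begin{equation}
|\langle J\rangle|\le\Omega_*(I,T):=T\max_\varphi\left|\frac{\vartheta'(\varphi)}{\vartheta(\varphi)}\right| . \label{main}
\end{equation}

The size of $\Omega_*$ is easily found. Since $\ln\vartheta+b\varphi^2/2$ is convex and $\vartheta$ is periodic, $\Omega_*\le1/2I$. This is the bound that Bloch's argument would give, and it is approached as $T\to0$, near half a flux quantum. For the opposite regime put $Q=e^{-2\pi^2IT}$. Poisson summation and Jacobi's product formula give
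\[
\vartheta(\varphi)=\text{const}\times\prod_{k\ \mathrm{odd}}\left(1+2Q^k\cos2\pi\varphi+Q^{2k}\right),
\]
with $k=1,3,\dots$ The logarithmic derivative of one factor has maximum modulus $4\pi Q^k/(1-Q^{2k})$, and the first factor dominates when $Q$ is small. Therefore
\begin{equation}
\Omega_*\le\sum_{k\ \mathrm{odd}}\frac{2\pi T}{\sinh(2\pi^2kIT)},\qquad
\Omega_*\sim4\pi T\,e^{-2\pi^2IT}\quad(IT\to\infty). \label{size}
\end{equation}
By (\ref{ICDW}), at fixed $q$, $R$ and $r_0$ this is exponentially small in $N$.

The bound cannot be lowered. Let the interaction confine all the particles to an arc shorter than $\pi$, free to slide round a thin ring which encloses $\alpha$ flux quanta. The centre of the cluster is a collective angle with $I=NmR^2$, and it separates from the relative coordinates. Then $Z(\varphi)$ is proportional to $\vartheta(\varphi+N\alpha)$, and a suitable $\alpha$ gives \textit{equality in} (\ref{main}) \textit{for any $N$, $I$ and $T$}. The phase of the density wave with $q=1$ differs from that angle by a single valued function, which a gauge transformation removes. It therefore has the same drift, and $r_0$ may be taken close to $1$ if the arc is short. Note also that giving the rotor internal states, each with its own flux and energy, produces any finite mixture (\ref{mix}).

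The same bound applies to the diamagnetic current itself. For $\Theta=\sum_j\theta_j$ we may take $I=mR^2/N$, no wall is needed, and the electric current is $e\langle J\rangle/2\pi$. At $T=0$ we recover the limit $eN/4\pi mR^2$, which Vignale obtained in a more refined form \cite{Vignale}. At fixed $T>0$ and linear density $n_0$ the limit falls off as $2eT\exp(-\pi mRT/n_0)$ for large $R$. Exponential decay is familiar from the Luttinger liquid \cite{Loss}. Here it holds for any interaction and any disorder.

A small mean does not exclude rotation in either direction with equal probability, which is what spontaneous symmetry breaking would produce. To rule that out, choose the $\psi_n$ so as to diagonalize $J$ within each degenerate level. As $t\to\infty$ the matrix of $t^{-1}\int_0^tJ(t')\,dt'$ becomes diagonal, with entries $\Omega_n$. These are the possible long time angular velocities, and they occur with probabilities $p_n$. For an integer $k\ge0$ we have $\Lambda(k)=e^{bk^2/2}$, so by (\ref{Peierls}) the probability that $\Omega_n\ge\omega$ is at most $e^{bk^2/2-\beta k\omega}$. We choose $k$ nearest to $I\omega$ and treat the other sign alike:
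\begin{equation}
\mathrm{Prob}\left(|\Omega_n|\ge\omega\right)\le2\exp\left[-\beta\left(\frac{I\omega^2}{2}-\frac1{8I}\right)\right]. \label{tail}
\end{equation}
A rotational energy of the type (\ref{E1}) thus reappears as a rigorous Boltzmann factor. The exponent is exact for a rotor at half a flux quantum, when $T\to0$ and $\omega$ is one of its velocities.

We now remove the wall and allow phase slips, in which the amplitude passes through zero. The angular velocity must be cut off where the phase loses its meaning. We keep the definitions (\ref{J}) and (\ref{ICDW}), but with
\[
a=\mathrm{Im}\,(O^*\nabla O),\qquad O=\frac{z}{\max(r,r_0)} .
\]
Thus $a=\nabla\Theta$ for $r\ge r_0$, and $a=(r/r_0)^2\nabla\Theta$ below. Everywhere $|a|^2\le|\nabla O|^2\le1/I$, so (\ref{Gauss}) and (\ref{Peierls}) remain true. Only the periodicity is lost.

Expanding $|\Pi O\psi_n|^2$, and testing the Schr\"odinger equation against $|O|^2\psi_n$, gives the identity
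\begin{equation}
h[O\psi_n]-E_n\|O\psi_n\|^2=\langle\psi_n|J+\tfrac12|\nabla O|^2|\psi_n\rangle . \label{IMS}
\end{equation}
The thermal average of the left side is
\[
\sum_{n,n'}p_n(E_{n'}-E_n)|O_{n'n}|^2\ge T\sum_{n,n'}(p_n-p_{n'})|O_{n'n}|^2=T\langle O^*O-OO^*\rangle=0 .
\]
Replacing $O$ by $O^*$ reverses $J$, hence $|\langle J\rangle|\le1/2I$. The same argument applied to $H(\varphi)$ gives $|Z'(\varphi)/Z(\varphi)|\le b/2$ for all $\varphi$, so that
\begin{equation}
\Lambda(\varphi)\le e^{b(\varphi^2+|\varphi|)/2}. \label{growth}
\end{equation}
Inserting this in (\ref{Peierls}) at $\pm\varphi=I\omega-1/2$, we find that (\ref{tail}) survives almost unchanged, with no assumption on the state of the CDW:
\begin{equation}
\mathrm{Prob}\left(|\Omega_n|\ge\omega\right)\le2\exp\left[-\frac{\beta I}{2}\left(\omega-\frac1{2I}\right)^2\right],\qquad\omega\ge\frac1{2I}. \label{tail2}
\end{equation}

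For the mean drift we compare the systems with and without the wall. Let $H_U$ be $H$ restricted to wave functions that vanish outside a region $U$, and $Z_U$ its partition function. Let $f$ be a Lipschitz function of $r$ with $0\le f\le1$, vanishing outside $U$. The identity (\ref{IMS}) holds with $f$ in place of $O$, without the term $J$ since $f$ is real. Start from $Z_U\ge\sum_n\langle f\psi_n|e^{-\beta H_U}|f\psi_n\rangle$. Jensen's inequality, applied first to each term and then to the sum, gives
\begin{equation}
\frac{Z_U}{Z}\ge\langle f^2\rangle\exp\left[-\frac{\beta\langle|\nabla f|^2\rangle}{2\langle f^2\rangle}\right]\ge\langle f^2\rangle-\frac\beta2\langle|\nabla f|^2\rangle . \label{loc}
\end{equation}

Assume $IT\ge1$, that is $b\le1$, and let $P$ be the equilibrium probability that $r<2r_0$. Take $U=\{r>r_0\}$, and let $f$ rise linearly from $0$ at $r_0$ to $1$ at $2r_0$. Then $\langle|\nabla f|^2\rangle\le P/I$ and $Z_U/Z\ge1-3P/2$. Put $\Lambda_U(\varphi)=e^{b\varphi^2/2}Z_U(\varphi)/Z$. A wall raises every level, so the difference $d=\Lambda-\Lambda_U$ is nonnegative for all $\varphi$, while $d(0)\le3P/2$. Both $\Lambda$ and $\Lambda_U$ are convex. For $t>0$ it follows that
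\[
0\le d(\pm t)\le d(0)\pm t\,d'(0)+\left[\Lambda(t)+\Lambda(-t)-2\right].
\]
The bracket equals $2\int(\cosh bts-1)\,d\mu(s)$, so its ratio to $t^2$ increases with $t$. At $t=b^{-1/2}$ the bracket is less than $4$, by (\ref{growth}). It is therefore at most $4bt^2$ for smaller $t$, and
\[
|d'(0)|\le\frac{3P}{2t}+4bt .
\]
The choice $t=(3P/8b)^{1/2}$ gives $|d'(0)|\le5(bP)^{1/2}$. Finally (\ref{main}) applies to $H_U$, so $|\Lambda_U'(0)|\le\beta\Omega_*$. We conclude that \textit{with phase slips allowed, and for $IT\ge1$,}
\begin{equation}
|\langle J\rangle|\le\Omega_*(I,T)+5\sqrt{TP/I}. \label{slip}
\end{equation}

The probability $P$ is controlled by the Landau barrier which stabilizes the CDW. Take now $U=\{r<3r_0\}$ and define the barrier by $\Delta=T\ln(Z/Z_U)$. Let $f=1$ for $r\le2r_0$, and $f=\sinh[\kappa(3-r/r_0)]/\sinh\kappa$ between $2r_0$ and $3r_0$, with $\kappa^2=I\Delta/2$. Then $P\le\langle f^2\rangle$ and $|\nabla f|^2\le\frac12\Delta(f^2+\sinh^{-2}\kappa)$. If $\langle f^2\rangle\ge\sinh^{-2}\kappa$, the first inequality in (\ref{loc}) gives $e^{-\beta\Delta}\ge\langle f^2\rangle e^{-\beta\Delta/2}$. In all cases
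\begin{equation}
P\le\max\left\{e^{-\Delta/2T},\ \sinh^{-2}\sqrt{I\Delta/2}\right\}. \label{P}
\end{equation}
The two terms correspond to thermal activation and to tunnelling. When $I$ and $\Delta$ both grow like $N$, the whole of (\ref{slip}) is exponentially small.

Let us prove that this is so in Wilczek's model, which consists of $N$ bosons with
\[
H=K-\frac{\lambda}{N-1}\sum_{i<j}\delta(\theta_i-\theta_j),\qquad K=\frac12\sum_j(-i\partial_j-\alpha)^2 .
\]
We take $q=1$, $|\alpha|\le1/2$, and any coupling above the soliton threshold \cite{KSU}, $\lambda>\frac\pi2(1-4\alpha^2)$. A condensate in the normalized orbital $u$ has energy per particle
\[
\mathcal E(u)=\frac12\oint|(-i\partial-\alpha)u|^2-\frac\lambda2\oint|u|^4 ,
\]
whose minimum we call $e_0$. We first show that $z(u)=\oint|u|^2e^{i\theta}$ is nonzero for every minimizer. For $g=|u|>0$, minimizing over the phase as in \cite{Leggett,Nozieres} leaves
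\[
\mathcal E=\frac12\oint g'^2-\frac\lambda2\oint g^4+\frac{2\pi^2\alpha^2}{Y},\qquad Y=\oint g^{-2}.
\]
A modulation $g^2=(1+\epsilon\cos\theta)/2\pi$ changes $\mathcal E$ by $\epsilon^2(1/16-\alpha^2/4-\lambda/8\pi)<0$ to leading order, so minimizers are not uniform. A nodeless one obeys
\[
-g''-2\lambda g^3+(2\pi\alpha/Y)^2g^{-3}=\gamma g ,
\]
where $\gamma$ is a Lagrange multiplier. This equation is autonomous, so $g$ consists of $k$ identical humps, each symmetric and monotone on either side of its maximum. Let $\mathcal L$ be the operator obtained by linearizing it at fixed $Y$ and $\gamma$. Then $\mathcal Lg'=0$, and $g'$ has $2k$ zeros. By Sturm's oscillation theorem on the circle, $\mathcal L$ has at least $2k-1$ negative eigenvalues. But on variations orthogonal to $g$ and to $g^{-3}$, $\mathcal L$ is the constrained second variation of $\mathcal E$, which is nonnegative. Hence $2k-1\le2$ and $k=1$.

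If instead $u$ has a node, we cut the ring there and gauge the flux away. Then $|u|$ minimizes the Dirichlet problem, solves the same equation without the term $g^{-3}$, and cannot vanish in the interior. It is again a single symmetric hump. (Continuity of $u'$ at the node then requires $|\alpha|=1/2$.) In both cases $z(u)\ne0$. Orbitals of bounded energy form a compact set in $L^2$, on which $\mathcal E$ is lower semicontinuous. There is therefore an $r_0>0$ such that
\[
e_1:=\min\{\mathcal E(u):|z(u)|\le3r_0\}>e_0 .
\]

We pass to $N$ particles by the standard de Finetti argument \cite{deFinetti}. Let $E_U$ be the lowest energy in $U=\{r<3r_0\}$. The contact interaction obeys $H\ge K/2-c_0N$ for some constant $c_0$. Along any sequence on which $E_U/N$ is bounded above, the kinetic energy per particle is thus bounded, and a subsequence of the $k$ body density matrices converges in trace norm for every $k$. The quantum de Finetti theorem states that such limits have the form $\int|u^{\otimes k}\rangle\langle u^{\otimes k}|\,d\sigma(u)$, with one probability measure $\sigma$ on normalized orbitals. The mean of $r^{2k}$ tends to $\int|z(u)|^{2k}d\sigma$ for all $k$, so $|z(u)|\le3r_0$ almost surely. The energy per particle is the mean of a fixed two body operator bounded below, and Fatou's lemma gives $\liminf E_U/N\ge\int\mathcal E\,d\sigma\ge e_1$.

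Entropy does not alter this. For $0<\epsilon<1$ we have $H\ge(1-\epsilon)E_U+\epsilon K/2-\epsilon c_0N$ on $U$, and the trace of $e^{-\beta\epsilon K/2}$ over $N$ bosons is bounded uniformly in $N$. Letting $N\to\infty$ and then $\epsilon\to0$ gives $-T\ln Z_U\ge Ne_1-o(N)$. The full free energy $F(T)$ is at most $Ne_0$, so $\Delta\ge N(e_1-e_0)-o(N)$. Since $I=Nr_0^2$, equations (\ref{size}), (\ref{slip}) and (\ref{P}) show that \textit{in Wilczek's model, at any $T>0$ and any coupling above threshold, the mean angular velocity of the soliton obeys}
\begin{equation}
|\langle J\rangle|\le c_1e^{-c_2N}, \label{W}
\end{equation}
\textit{with positive constants independent of $N$.}

The particles meanwhile keep moving. The same argument without the constraint gives $F(T)/N\to e_0$ at every temperature. The Gibbs variational principle gives $\langle H\rangle\le2F(T)-F(2T)$, so any de Finetti measure of the Gibbs states is carried by the minimizers. For $0<|\alpha|<1/2$ these are nodeless, and in each of them the mean angular velocity of a particle is $-4\pi^2\alpha/Y$, of fixed sign. This mean passes to the limit because the kinetic energy per particle is bounded. A diamagnetic current of order $N$ thus flows through a soliton whose mean drift needs an exponentially long time to complete one turn.

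There remains the second case discussed by Nozi\`eres, a metastable persistent current. We restore the wall at $r_0$ and assume rotational invariance. Such a current corresponds to a well of the free energy as a function of the total angular momentum $\ell$ \cite{Bloch}. We describe it by the Gibbs state restricted to $\ell_1\le\ell\le\ell_2$, with partition function $Z_{\rm well}$. The representation (\ref{Gauss}) holds in each sector separately, and $e^{i\Theta}$ raises $\ell$ by $q$. Hence $Z_{\ell+nq}(\varphi)=Z_\ell(\varphi-n)$, and
\[
Z_{\ell+nq}(0)=\int w_n\,d\nu_\ell(s),\qquad Z'_{\ell+nq}(0)=b\int x_nw_n\,d\nu_\ell(s),
\]
where $x_n=n+s$ and $w_n=e^{-bx_n^2/2}$. The state is a mixture of rotors truncated to a range $n_-\le n\le n_+$. Let $G$ be the mean of $x_n$ for the complete rotor, so that $|G|\le I\Omega_*\le1/2$. Then
\[
\sum_{n=n_-}^{n_+}(x_n-G)w_n=S_{n_--1}-S_{n_+},
\]
\[
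S_k=\sum_{n>k}(x_n-G)w_n=\sum_{n\le k}(G-x_n)w_n .
\]
Suppose $x_{k+1}\ge1/2$. From $w_{n-1}/w_n=e^{b(x_n-1/2)}$ we get $b(x_n-\frac12)w_n\le w_{n-1}-w_n$, so $\sum_{n>k}(x_n-\frac12)w_n\le w_k/b$. Since $x_n-\frac12\ge1$ for $n\ge k+2$, we also have $\sum_{n>k}w_n\le(1+1/b)w_{k+1}$. Adding the two gives
\[
0\le S_k\le(1+1/b)(w_k+w_{k+1}).
\]
The case $x_{k+1}<1/2$ follows by reflection, from the second form of $S_k$. We integrate over $s$ and sum over the residues of $\ell$ modulo $q$:
\begin{equation}
|\langle J\rangle_{\rm well}|\le\Omega_*(I,T)+\left(T+\frac1I\right)\frac{Z_{\rm rim}}{Z_{\rm well}} . \label{well}
\end{equation}
Here $Z_{\rm rim}$ is the sum of $Z_\ell(0)$ over the $q$ sectors on either side of each edge of the well. The strength of the current does not appear. The extra drag is limited by the Boltzmann factor of the barrier that protects the current.

\textit{In summary, diamagnetic currents can turn a charge density wave with a well defined phase, but on average never faster than they can turn a free rotor of the same inertia $I$. The largest speed is $\hbar/2I$ at zero temperature, and is asymptotic to $(4\pi k_BT/\hbar)\exp(-2\pi^2Ik_BT/\hbar^2)$ for $k_BT\gg\hbar^2/I$.} The Ehrenfest argument invoked in \cite{Nozieres} does not make it vanish. That argument applies to single valued observables, whereas $\Theta$ is defined only modulo $2\pi$ and can wind while its distribution stays fixed. The result has its limits. I do not claim that the corrections in (\ref{slip}) and (\ref{well}), or the constant $c_2$ in (\ref{W}), are optimal. If the barrier $\Delta$ grows more slowly than $N$, the estimate (\ref{P}) is correspondingly weaker. The proof also needs the quadratic kinetic energy in (\ref{H}). It does not cover lattice models, nor the renormalized field with negative inertia recently proposed by Chernodub and Wilczek \cite{CW}.

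\begin{acknowledgement}
The question and the picture of the inertia of a CDW are due to Nozi\`eres and Bruno. The bound $1/2I$ is Bloch's argument. The identity (\ref{IMS}) is the usual localization formula, and the exponential cutoff leading to (\ref{P}) follows Agmon's method. The one deep input is Stahl's theorem. To my knowledge the decomposition (\ref{mix}), and the bounds on the drift drawn from it, are new.
\end{acknowledgement}

\begin{thebibliography}{99}
\bibitem{Wilczek} F. Wilczek, Phys. Rev. Lett. \textbf{109}, 160401 (2012).
\bibitem{Bruno} P. Bruno, Phys. Rev. Lett. \textbf{110}, 118901 (2013); \textbf{111}, 070402 (2013).
\bibitem{Nozieres} P. Nozi\`eres, EPL \textbf{103}, 57008 (2013).
\bibitem{WO} H. Watanabe and M. Oshikawa, Phys. Rev. Lett. \textbf{114}, 251603 (2015); H. Watanabe, M. Oshikawa and T. Koma, J. Stat. Phys. \textbf{178}, 926 (2020).
\bibitem{Li} T. Li \textit{et al.}, Phys. Rev. Lett. \textbf{109}, 163001 (2012).
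\bibitem{Nakatsugawa} \textit{Incommensurate charge density wave as quantum space-time crystal}, arXiv:1510.01830; K. Nakatsugawa, T. Fujii and S. Tanda, arXiv:1703.04002.
\bibitem{Syrwid} A. Syrwid, A. Kosior and K. Sacha, arXiv:2010.00414 and arXiv:2108.11905.
\bibitem{BF} For gapped lattice systems see S. Bachmann and M. Fraas, \textit{On the absence of stationary currents}, Rev. Math. Phys. \textbf{33}, 2060011 (2021).
\bibitem{Bohm} D. Bohm, Phys. Rev. \textbf{75}, 502 (1949); H. Watanabe, J. Stat. Phys. \textbf{177}, 717 (2019).
\bibitem{Vignale} G. Vignale, Phys. Rev. B \textbf{51}, 2612 (1995).
\bibitem{Stahl} H. R. Stahl, Acta Math. \textbf{211}, 255 (2013); D. Bessis, P. Moussa and M. Villani, J. Math. Phys. \textbf{16}, 2318 (1975).
\bibitem{BY} N. Byers and C. N. Yang, Phys. Rev. Lett. \textbf{7}, 46 (1961).
\bibitem{Loss} D. Loss, Phys. Rev. Lett. \textbf{69}, 343 (1992).
\bibitem{KSU} R. Kanamoto, H. Saito and M. Ueda, Phys. Rev. A \textbf{68}, 043619 (2003).
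\bibitem{Leggett} A. J. Leggett, Phys. Rev. Lett. \textbf{25}, 1543 (1970).
\bibitem{deFinetti} R. L. Hudson and G. R. Moody, Z. Wahrsch. Verw. Gebiete \textbf{33}, 343 (1976); M. Lewin, P. T. Nam and N. Rougerie, Adv. Math. \textbf{254}, 570 (2014).
\bibitem{Bloch} F. Bloch, Phys. Rev. A \textbf{7}, 2187 (1973).
\bibitem{CW} M. Chernodub and F. Wilczek, arXiv:2612.13670.
\end{thebibliography}

\end{document}
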